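\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}
\usepackage{a4}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spec}{spec}
\newcommand{\1}{\mathds{1}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
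\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\av}[1]{\left\lVert #1\right\rVert_{\mathrm{av}}}

\title{Superconductivity of ideal anyons on a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A gas of anyons is expected to superconduct although no force other than the statistical one acts between its particles. We prove that it does so on the half-filled square lattice, for every rational statistics parameter, provided each site can hold sufficiently many particles. The Hamiltonian is purely kinetic, the external field vanishes at suitable densities, and the thermodynamic limit is taken at fixed statistics and density. Every ground state has off-diagonal long-range order of clusters of anyons. A weak magnetic field $B$ raises the energy per site by at least a multiple of $|B|^{1+\eta}$, for every $\eta>0$. We also extend Lieb's flux phase theorem to all statistics. The proofs rest on a local representation of the statistical gauge field, reflection positivity, and a lower bound of Ginzburg-Landau type on the energy of arbitrary states.
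\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Model and main results}

\subsection{Introduction}

Identical particles confined to a plane may acquire an arbitrary phase $e^{\im\pi\alpha}$ when two of them trade places. Such anyons can be represented as bosons carrying a magnetic flux, the ideal gas being governed by
\begin{equation}\label{eq:cont}
\sum_{j=1}^N\big(-\im\nabla_j-\alpha\mathbf{A}(x_j)\big)^2,\qquad \mathbf{A}(x_j)=\sum_{k\neq j}\frac{(x_j-x_k)^\perp}{|x_j-x_k|^2}.
\end{equation}
Much of the interest in this operator comes from one prediction. Starting from fermions in the average statistical field, Laughlin~\cite{Lau}, Fetter, Hanna and Laughlin~\cite{FHL}, and Chen, Wilczek, Witten and Halperin~\cite{CWWH} argued that for $\alpha=1-1/q$ the ground state is a superconductor: groups of $q$ particles condense and magnetic fields are expelled. Lee and Fisher~\cite{LeeFis} arrived at superconducting phases by a duality argument. Fractional Chern insulators have revived the question, and recent variational computations support the prediction for $\alpha=1/2$~\cite{KhaCha,Zha}. Exact superconducting ground states have been found for gases with several components and a finely tuned contact attraction~\cite{GMFRS,LNHCWK}.

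Rigorous work on~\eqref{eq:cont} has dealt with energies and densities. For extended anyons, the average-field approximation was justified when $\alpha$ approaches the bosonic~\cite{LunRou} or the fermionic value as $N\to\infty$. The latter result, due to Girardot and Rougerie~\cite{GirRou}, is our point of departure. At fixed $\alpha$ the energy is extensive~\cite{LunSei} and has a thermodynamic limit~\cite{AtaFouSol}. These results do not determine the phase of the gas. We are not aware of any proof of long-range order for an ideal anyon gas with fixed $\alpha\notin\Z$ in the thermodynamic limit.

We give such a proof for a lattice discretization of~\eqref{eq:cont} at high density, and we establish a Meissner effect. The continuum problem remains open, see Remark~\ref{rem:scope}.

\subsection{Lattice anyons: energy and magnetic field}

Let $\Lambda=\{1,\dots,L\}^2$ with $L\geq4$ even. A link is an ordered pair $\ell=(x,y)$ with $y=x+\be_1$ or $y=x+\be_2$, and a plaquette is a unit square. Each site holds at most $M\geq 1$ particles, so that the Hilbert space is $\cH=(\CC^{M+1})^{\otimes\Lambda}$. We write $n_x$ for the occupation numbers, set
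$$\nu_x=n_x-M/2,$$
and define annihilation operators by $b|n\rangle=f(n)|n-1\rangle$. The following is in force throughout.

\begin{assumption}[\textbf{Hopping amplitudes}]\mbox{}\\
The function $f:\Z\to[0,1]$ vanishes outside $\{1,\dots,M\}$ and satisfies
\begin{itemize}
\item $\max f=1$ (choice of the energy unit),
\item $f(n)=f(M+1-n)$ (particle-hole symmetry).
\end{itemize}
\end{assumption}

Our small parameter will be
$$\kappa:=\norm{[b,b^*]}=\max_n\left|f(n+1)^2-f(n)^2\right|.$$
The main example is $f(n)^2\propto n(M+1-n)$. It describes $M$ hard-core orbitals per site, occupied symmetrically, and has $\kappa\leq4/(M+2)$.

The line integral along $\ell$ of the vector potential of a particle at $z$ is the angle
$$\theta_z(\ell)=\int_\ell\frac{(r-z)^\perp\cdot\dd r}{|r-z|^2},$$
equal to zero when $z$ is an endpoint of $\ell$. Given real numbers $a=(a_\ell)$, the Peierls substitution (compare~\cite{Fra}) leads to
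\begin{equation}\label{eq:H}
\boxed{H_{L,a}:=-\sum_{\ell=(x,y)}\Big(e^{\im a_\ell}\,b_y^*\,e^{\im\alpha\sum_z\nu_z\theta_z(\ell)}\,b_x+\mathrm{h.c.}\Big).}
\end{equation}
Exchanging two particles without letting them meet produces the phase $e^{\im\pi\alpha}$. There is neither an interaction potential nor a pair hopping term.

Since we use $\nu_z$ in place of $n_z$, the external flux through a plaquette is $\curl a-\pi\alpha M$, where $\curl a$ is the counterclockwise circulation of $a$. For $a=0$ it cancels the average statistical flux at half filling. \emph{If $\alpha M\in2\Z$, then $H_{L,0}$ describes the ideal gas in zero external field.}

Let $E_L$ be the lowest eigenvalue of $H_{L,0}$ with $ML^2/2$ particles. Let $E_L(a)$ be the lowest eigenvalue of $H_{L,a}$ with no constraint on the particle number. Our first result says that the average-field picture identifies the best external field exactly.

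\begin{theorem}[\textbf{Optimal magnetic field}]\mbox{}\label{thm:flux}\\
For all $\alpha\in\R$, $M\geq1$ and $a$ we have $E_L(a)\geq E_L-8L$.
\end{theorem}

Up to the boundary term, this contains the diamagnetic inequality ($\alpha=0$) and Lieb's theorem~\cite{Lie} that half-filled spinless fermions prefer the flux $\pi$ ($\alpha=M=1$).

For rational $\alpha$ we define
\begin{equation}\label{eq:Q}
Q:=\min\{k\in\Z,\ k\geq 1:\ k\alpha\in4\Z\}.
\end{equation}

\begin{theorem}[\textbf{Meissner effect}]\mbox{}\label{thm:meissner}\\
Let $\alpha$ be rational. There are $\kappa_0,B_0>0$, depending only on $Q$, such that the following holds if $\kappa\leq\kappa_0$. For every $\eta>0$ there are $c,C>0$, depending only on $Q$ and $\eta$, such that
$$\boxed{\frac{E_L(a)-E_L}{L^2}\geq c\,|B|^{1+\eta}-\frac CL}$$
whenever $\curl a=B$ is constant and $|B|\leq B_0$.
\end{theorem}

The diamagnetic susceptibility is thus infinite. Indeed, let $L\to\infty$ and add the field energy $\frac12(B-B_{\rm ext})^2$, with $B_{\rm ext}$ a weak applied field. By Theorems~\ref{thm:flux} and~\ref{thm:meissner}, any uniform $B$ doing at least as well as $B=0$ satisfies $|B|\leq C|B_{\rm ext}|^{1/\eta}$. The field is expelled to all orders in $B_{\rm ext}$.

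\subsection{Condensation of clusters}

Let $\gamma$ be a lattice path from $x$ to $y$, and let $\theta_z(\gamma)$ be the signed sum of the $\theta_z(\ell)$ along it. The operator carrying $Q$ anyons along $\gamma$ is
\begin{equation}\label{eq:T}
\cT_{x,y}:=(b_y^*)^Q\,e^{\im\alpha Q\sum_z\nu_z\theta_z(\gamma)}\,b_x^Q.
\end{equation}
By~\eqref{eq:Q} it does not depend on $\gamma$, because a plaquette subtends the angle $\pi/2$ at each of its corners and $0$ at all other sites. Its expectation is an element of the $Q$-particle density matrix, in gauge-invariant form. We prove off-diagonal long-range order in the sense of Yang~\cite{Yan}.

\begin{theorem}[\textbf{Off-diagonal long-range order}]\mbox{}\label{thm:odlro}\\
Let $\alpha$ be rational. There are $\kappa_0,c,C>0$, depending only on $Q$, such that the following holds if $\kappa\leq\kappa_0$. Let $\Psi\in\cH$ be normalized, with $\langle\Psi,H_{L,0}\Psi\rangle\leq E_L+\eps L^2$ for some $\eps\geq0$. Then for all $z\in\Z^2\setminus\{0\}$
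\begin{equation}\label{eq:odlro}
\frac1{L^2}\sum_{x:\ x,x+z\in\Lambda}\mathrm{Re}\,\langle\Psi,\cT_{x,x+z}\Psi\rangle\geq c-C\Big(\eps+\frac1L\Big)^{2/3}|z|^2.
\end{equation}
In particular, any normalized sequence $\Psi_L$ with energy $E_L+o(L^2)$ satisfies
$$\boxed{\inf_{z\neq0}\ \liminf_{L\to\infty}\ \frac1{L^2}\sum_{x:\ x,x+z\in\Lambda}\mathrm{Re}\,\langle\Psi_L,\cT_{x,x+z}\Psi_L\rangle\geq c>0.}$$
\end{theorem}

In the main example, Theorems~\ref{thm:meissner} and~\ref{thm:odlro} apply to all sufficiently large $M$. For instance, ideal semions ($\alpha=1/2$) in zero field superconduct when $M$ is a large multiple of $4$.

\begin{remark}[Scope of the results]\label{rem:scope}\mbox{}\\
The regime of many particles per site is opposite to the dilute one in which~\eqref{eq:H} approximates~\eqref{eq:cont}. We prove nothing on superconductivity in the continuum or for $M=1$, and we do not estimate $\kappa_0$, which is very small.

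If $\alpha$ has denominator $q$, then $Q\in\{q,2q,4q\}$. For odd $q$, the exchange phase $e^{\im\pi(1-1/q)}$ is realized with $Q=q$, the cluster size predicted in~\cite{CWWH}: take $\alpha=1-1/q$ if $q\equiv1$, and $\alpha=-1-1/q$ if $q\equiv3$ modulo $4$. For semions $Q=8$, and we do not decide whether pairs already condense.\hfill$\diamond$
\end{remark}

\subsection{Outline and sketch of the proof}

Our framework is reflection positivity, as developed in~\cite{FSS,DLS,FILS} and applied to lattice bosons in~\cite{KLS} and to fermions in~\cite{Lie}. For parafermions it was studied in~\cite{JafPed}. The usual infrared bound controls the operator that hops, here a single anyon, which is not the order parameter. Nor does the problem become classical for large $M$, since the hoppings on adjacent perpendicular links commute only up to $e^{\pm\im\pi\alpha/2}$.

In Section~\ref{sec:local} we encode the statistical phases by clock variables subject to local constraints, in the spirit of~\cite{LevWen,Kit,YouWen}. The resulting spin model is reflection positive, and Lieb's argument shows that one of its ground states obeys the constraints.

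Section~\ref{sec:GL} contains the main estimate: the energy of any state controls the covariant gradient of $\langle b_x^Q\rangle$. There are two ingredients.
\begin{itemize}
\item We attach to each link a Hilbert space of hopping histories, on which any contraction may act without increasing the partition function.
\item We spread the $Q$ factors of $b_x^Q$ over a short interval of imaginary time, so that they become an operator on histories. A weight with many vanishing moments makes the error an arbitrarily high power of the length of the interval.
\end{itemize}
Reflection positivity with operators inserted along the time axis also appears in the recent work~\cite{Hub} on the Hubbard model. We use no result from it.

In Section~\ref{sec:order} we use that $b_x^Q$ almost commutes with the Hamiltonian when $\kappa$ is small. Its local averages can then be measured at little cost in energy, and the previous estimate bounds their fluctuations on every length scale.

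\section{A local representation of the anyon gas}\label{sec:local}

From now on $\alpha$ is rational, so that $\zeta=e^{\im\pi\alpha/2}$ is a primitive $Q$-th root of unity. On $\CC^Q$, with basis indexed by $\Z/Q\Z$, let
$$X|j\rangle=|j-1\rangle,\qquad Y|j\rangle=\zeta^j|j\rangle,\qquad\text{so that}\qquad XY=\zeta YX,\quad X^Q=Y^Q=1.$$
We turn $\Lambda$ into a torus $\T$ by adding $2L$ links, extend $a$ arbitrarily to them, and attach $\gh=\CC^{M+1}\otimes\CC^Q$ to each site. For a horizontal link $\ell=(x,y)$ we set
$$\sA_\ell=e^{\im a_\ell}b_xX_x,\qquad\sB_\ell=b_y^*X_y,$$
and for a vertical one we use $Y$ instead of $X$. On $\gh^{\otimes\T}$ define
\begin{equation}\label{eq:K}
K_a:=-\sum_{\ell}\big(\sA_\ell\sB_\ell+\sA_\ell^*\sB_\ell^*\big),\qquad\E_0:=\min\spec K_0,\qquad S_x:=b_x^Q.
\end{equation}
This section reduces our problem to the study of $K_a$.

\begin{proposition}[\textbf{Reduction to a spin model}]\mbox{}\label{pro:local}\\
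There is an isometry $\mathcal V:\cH\to\gh^{\otimes\T}$ such that, for all $a$ and all $x\neq y$,
\begin{equation}\label{eq:iso}
\norm{\mathcal V^*K_a\mathcal V-H_{L,a}}\leq4L,\qquad\mathcal V^*S_y^*S_x\mathcal V=\cT_{x,y}.
\end{equation}
Moreover $\E_0\geq E_L-4L$.
\end{proposition}

\subsection{Flux attachment as a constraint}

Number the corners of a plaquette $P$ counterclockwise, starting from the lower left one. Let $G_P=g_1g_2g_3g_4$, where $g_i$ acts at corner $i$ and
\begin{equation}\label{eq:G}
g_1=Y^{-1}X\zeta^{-\nu},\quad g_2=YX\zeta^{-\nu},\quad g_3=YX^{-1}\zeta^{-\nu},\quad g_4=Y^{-1}X^{-1}\zeta^{-\nu},
\end{equation}
with $\zeta^{-\nu}:=e^{-\im\pi\alpha\nu/2}$. Let $K_a^\Lambda$ be the part of $K_a$ coming from the links of $\Lambda$, so that $\norm{K_a-K_a^\Lambda}\leq4L$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}[\textbf{Gauge equivalence}]\mbox{}\label{lem:gauge}\\
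The unitaries $G_P$ satisfy $G_P^Q=1$ and commute with each other and with $K_a$. For some $d\geq1$ there is a unitary map $\cU$ from $\cH\otimes\CC^d$ onto the subspace
$$\{G_P=1\ \text{for all plaquettes $P$ of }\Lambda\}$$
which preserves all $n_x$, transforms $H_{L,a}\otimes1$ into $K_a^\Lambda$, and transforms $\cT_{x,y}\otimes1$ into $S_y^*S_x$.
\end{lemma}

\subsection{Reflection positivity}

A \emph{mirror} is a pair of antipodal vertical or horizontal lines passing through midpoints of links. It divides $\T$ into halves $\T_\pm$ exchanged by a reflection $\vartheta$. The links and plaquettes that it crosses are called \emph{cut}. Define an antiunitary involution on $\gh$ by
$$J|n,j\rangle=|M-n,j\rangle\ \text{ (vertical mirror)},\qquad J|n,j\rangle=|M-n,-j\rangle\ \text{ (horizontal mirror)}.$$
Conjugation by $J$ sends $b$ to $b^*$ and $\nu$ to $-\nu$. It sends $(X,Y)$ to $(X,Y^{-1})$ in the first case and to $(X^{-1},Y)$ in the second.

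Let $\Theta$ be the antilinear automorphism which maps an operator $O$ at $x$ to $JOJ$ at $\vartheta x$. It conjugates traces. For $a=0$,
\begin{equation}\label{eq:theta}
(\Theta\sA_\ell,\Theta\sB_\ell)=\begin{cases}(\sB_{\vartheta\ell},\sA_{\vartheta\ell})&\text{if $\ell$ is perpendicular to the mirror,}\\(\sA^*_{\vartheta\ell},\sB^*_{\vartheta\ell})&\text{if $\ell$ is parallel to the mirror.}\end{cases}
\end{equation}
In~\eqref{eq:G}, conjugation by $J$ exchanges $g_1\leftrightarrow g_2$ and $g_4\leftrightarrow g_3$ for a vertical mirror, $g_1\leftrightarrow g_4$ and $g_2\leftrightarrow g_3$ for a horizontal one. Hence $\Theta G_P=G_{\vartheta P}$. If $P$ is cut, then $G_P=G_P^+\,\Theta G_P^+$, where $G_P^+$ is the product of the two factors located in $\T_+$.

\begin{lemma}[\textbf{The constraints cost no energy}]\mbox{}\label{lem:sector}\\
$K_0$ has a ground state with $\sum_x\nu_x=0$ and $G_P=1$ for all plaquettes of $\T$.
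\end{lemma}

\begin{proof}
We follow~\cite{Lie}. For $k\in\Z$ and $Q$-th roots of unity $\varphi=(\varphi_P)$, let $\Pi_{\varphi,k}$ project onto $\{G_P=\varphi_P\ \forall P,\ \sum\nu_x=k\}$, and set $Z(\varphi,k)=\Tr[\Pi_{\varphi,k}e^{-\beta K_0}]$.

Fix a mirror. By~\eqref{eq:theta}, $K_0=K_++\Theta K_+-\sum_jO_j\Theta O_j$ with $K_+$ and $O_j$ acting on $\T_+$. The Dyson expansion in the last sum gives
$$e^{-\beta K_0}=\int D(s)\,\Theta D(s)\,\dd\mu(s)$$
with a positive measure $\mu$ and operators $D(s)$ on $\T_+$. The projectors onto $G_P=\varphi_P$, for $P$ cut, and onto $\sum\nu_x=k$ are respectively
$$\frac1Q\sum_{j=0}^{Q-1}\varphi_P^{-j}\,(G_P^+)^j\,\Theta(G_P^+)^j,\qquad\int_0^{2\pi}e^{-\im kt}\,e^{\im t\sum_{\T_+}\nu_x}\,\Theta\Big(e^{\im t\sum_{\T_+}\nu_x}\Big)\frac{\dd t}{2\pi}.$$
Let $\Pi_\pm$ be the product of the projectors for the plaquettes contained in $\T_\pm$. Multiplying the above formulas we get
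$$Z(\varphi,k)=\int\chi(s)\,\Tr_+\big[\Pi_+D'(s)\big]\,\overline{\Tr_+\big[(\Theta\Pi_-)D'(s)\big]}\,\dd\mu'(s).$$
Here $\mu'\geq0$ and $D'$ do not depend on $(\varphi,k)$, and $|\chi|=1$. Also $\chi=1$ if $k=0$ and $\varphi=1$ on the cut plaquettes. By Cauchy-Schwarz,
$$Z(\varphi,k)^2\leq Z(\varphi^+,0)\,Z(\varphi^-,0),$$
where $\varphi^\pm$ equals $\varphi$ in $\T_\pm$, equals $1$ on the cut plaquettes, and satisfies $\varphi^\pm_{\vartheta P}=\overline{\varphi^\pm_P}$.

Take a maximizer $(\varphi,k)$ of $Z$ with as many entries $\varphi_P=1$ as possible. Then $(\varphi^\pm,0)$ are maximizers too. If some $\varphi_P\neq1$, choose a mirror cutting $P$. One of $\varphi^\pm$ then has more entries equal to $1$, a contradiction. Thus $\varphi\equiv1$, and $(1,0)$ is a maximizer for every $\beta$. Letting $\beta\to\infty$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:local}]
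Set $\mathcal V\Psi=\cU(\Psi\otimes v)$ for a unit vector $v\in\CC^d$. Then~\eqref{eq:iso} follows from Lemma~\ref{lem:gauge}. By the same lemma, the expectation of $K_0^\Lambda$ in the ground state of Lemma~\ref{lem:sector} is at least $E_L$. Hence $\E_0\geq E_L-4L$.
\end{proof}

\section{Energy lower bound: a Ginzburg-Landau inequality}\label{sec:GL}

For $\ell=(x,y)$ we introduce the covariant gradient
$$\nabla_\ell S:=e^{\im Qa_\ell}S_x-S_y=\sA_\ell^Q-(\sB_\ell^*)^Q.$$
The goal of this section is the following bound, which requires no smallness of $\kappa$.

\begin{proposition}[\textbf{Ginzburg-Landau lower bound}]\mbox{}\label{pro:GL}\\
For every $p>2$ there is $c>0$, depending only on $p$ and $Q$, such that for all $a$ and all states $\langle\,\cdot\,\rangle$ on $\gh^{\otimes\T}$
\begin{equation}\label{eq:GL}
\langle K_a\rangle\geq\E_0+c\sum_\ell\big|\langle\nabla_\ell S\rangle\big|^p.
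\end{equation}
\end{proposition}

\subsection{Expansion over hopping histories}

Fix $\beta>0$. An \emph{insertion} $I$ is a finite list of operators $O_i(s_i)$, where $O_i$ acts on a single site, $\norm{O_i}\leq1$, and $s_i\in[0,\beta)$ is a time. Operators with equal times come with a prescribed order. Labeling them so that $s_1\leq\dots\leq s_r$, we set
$$Z(I):=\Tr\Big[e^{-(\beta-s_r)K_a}O_r\,e^{-(s_r-s_{r-1})K_a}\cdots O_1\,e^{-s_1K_a}\Big].$$
H\"older's inequality for Schatten norms gives
\begin{equation}\label{eq:holder}
|Z(I)|\leq\Tr e^{-\beta K_a}.
\end{equation}

A \emph{history} is a finite subset $\xi$ of $[0,\beta)\times\{+,-\}$. We equip the set of histories with the measure $\dd\xi$ given, for each cardinality, by Lebesgue measure on the ordered times and counting measure on the signs. Its total mass is $e^{2\beta}$, and
\begin{equation}\label{eq:mecke}
\int\sum_{\xi'\subset\xi}F(\xi\setminus\xi',\xi')\,\dd\xi=\iint F(\xi,\xi')\,\dd\xi\,\dd\xi'.
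\end{equation}
Let $\F=L^2(\dd\xi)$.

Assign a history $\xi_\ell$ to each link $\ell=(x,y)$. A point $(s,+)\in\xi_\ell$ places $\sA_\ell$ at $x$ and $\sB_\ell$ at $y$, both at time $s$. A point $(s,-)$ places their adjoints. Let $T_x^I$ be the trace over $\gh$ of the time-ordered product of all operators placed at $x$, including those of $I$. This is a function of four histories, bounded by $\dim\gh$. Expanding the exponentials in $Z(I)$ into power series yields
$$Z(I)=\int\prod_xT_x^I\,\prod_\ell\dd\xi_\ell.$$

Given bounded operators $\bU=(U_\ell)$ on $\F$, we define $Z(I,\bU)$ by the same integral, after letting each $U_\ell$, $\ell=(x,y)$, act on the variable $\xi_\ell$ of $T^I_x$. Every variable occurs in exactly two factors. Repeated use of Cauchy-Schwarz therefore shows that the integral converges, and that it is bounded by $\prod_\ell\norm{U_\ell}\prod_x\norm{T_x^I}_{L^2}$.

\begin{lemma}[\textbf{Chessboard bound}]\mbox{}\label{lem:chess}\\
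For all $a$, $I$ and $\bU$,
$$|Z(I,\bU)|\leq\Tr e^{-\beta K_0}\,\prod_\ell\norm{U_\ell}.$$
\end{lemma}

\begin{proof}
The phase $a_\ell$ multiplies $T^I_x$ by a unimodular function of $\xi_\ell$, which we absorb into $U_\ell$. We may thus take $a=0$ and $\norm{U_\ell}\leq1$. For a set of links $\mathcal D$, let $\mu(\mathcal D)$ be the supremum of $|Z(I,\bU)|$ over all insertions and all families of contractions with $U_\ell=1$ on $\mathcal D$. It is finite and positive.

Fix a mirror. In each half $\T_\pm$, apply the $U_\ell$ and integrate over the $\xi_\ell$ for all links inside that half. This produces square integrable functions $\Phi_\pm$ of the histories of the cut links. We have $Z(I,\bU)=\int\Phi_+\,(U\Phi_-)$, where $U$ is a tensor product of some $U_\ell$ and of transposes of others. Therefore
$$|Z(I,\bU)|\leq\norm{\Phi_+}_{L^2}\norm{\Phi_-}_{L^2}.$$
By~\eqref{eq:theta}, $\overline{T^I_x}$ equals $T^{\Theta I}_{\vartheta x}$ after relabeling the links by $\vartheta$ and reversing the signs in the histories of links parallel to the mirror. Hence $\int\Phi_\pm\overline{\Phi_\pm}$ is again of the form $Z(I^\pm,\bU^\pm)$. The operator $U^\pm_\ell$ is the identity on cut links and equals $U_\ell$ in $\T_\pm$. On the mirror image of a link $\ell$ in $\T_\pm$ it is a contraction, equal to the identity whenever $U_\ell$ is. Thus
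$$\mu(\mathcal D)^2\leq\mu(\mathcal D^+)\mu(\mathcal D^-),$$
where $\mathcal D^\pm$ consists of the cut links, the links of $\mathcal D$ inside $\T_\pm$, and their mirror images.

Choose $\mathcal D$ of maximal cardinality with $\mu(\mathcal D)=\mu(\emptyset)$. Then also $\mu(\mathcal D^\pm)=\mu(\emptyset)$. If some link were missing from $\mathcal D$, a mirror cutting it would give $|\mathcal D^+|+|\mathcal D^-|>2|\mathcal D|$, which is impossible. So $\mathcal D$ contains all links, and~\eqref{eq:holder} concludes the proof.
\end{proof}

A \emph{superposition} is an integral of pairs $(I,\bU)$, with all $\norm{U_\ell}\leq1$, against a complex measure. Its \emph{mass} is the total variation of the measure. We extend $Z$ linearly to superpositions. We multiply them by concatenating insertions and composing link operators, and the mass is then submultiplicative.

\subsection{Clusters as link operators}

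Fix an integer $m\geq1$. Until the end of this section, constants depend only on $m$ and $Q$. Let $0<w\leq1$, let $\beta$ be a multiple of $w$, and divide $[0,\beta)$ into the windows $[kw,(k+1)w)$. Accordingly $\F=\bigotimes_k\F_k$.

By the Riesz representation theorem there is a real polynomial $g$ such that
\begin{equation}\label{eq:moments}
\int_{0<\tau_1<\dots<\tau_Q<1}g(\tau)\,\pi(\tau)\,\dd\tau=\pi(0)\quad\text{for all polynomials $\pi$ of degree }<m.
\end{equation}
Set $g_w(\tau)=w^{-Q}g(\tau/w)$. For $O\in\{\sA_\ell,\sA_\ell^*,\sB_\ell,\sB_\ell^*\}$ define the superposition
$$O[k]:=\int_{0<\tau_1<\dots<\tau_Q<w}g_w(\tau)\;O(kw+\tau_Q)\cdots O(kw+\tau_1)\,\dd\tau.$$
The \emph{cell} $(\ell,k)$ is the set of sites within graph distance $m$ of $\ell$, during the $k$-th window.

\begin{lemma}[\textbf{Spreading in time}]\mbox{}\label{lem:spread}\\
There is a superposition $R$ of insertions located in the cell $(\ell,k)$, of mass at most $Cw^m$, such that
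$$Z\big(I\cdot O^Q(kw)\big)=Z\big(I\cdot O[k]\big)+Z(I\cdot R)$$
for every insertion $I$ having no operator in that cell.
\end{lemma}

\begin{proof}
Let $\ad=[K_a,\cdot\,]$. For $j\leq m$, $\ad^jO$ is a sum of at most $C$ products of single-site contractions within distance $m$ of $\ell$. It therefore commutes with the operators of $I$ in the $k$-th window. Fix $0<\tau_1<\dots<\tau_Q<w$ and consider
$$\phi(t)=Z\big(I\cdot O(kw+t\tau_Q)\cdots O(kw+t\tau_1)\big),\qquad0\leq t\leq1.$$
The order of the $Q$ factors does not change with $t$. Differentiating in the time of an operator applies $\ad$ to it, so that for $j\leq m$
$$\phi^{(j)}(t)=\sum_{|\gamma|=j}\frac{j!}{\gamma!}\,\tau^\gamma\,Z\big(I\cdot(\ad^{\gamma_Q}O)(kw+t\tau_Q)\cdots(\ad^{\gamma_1}O)(kw+t\tau_1)\big).$$
By the commutation just noted, these expressions remain continuous when some $kw+t\tau_i$ crosses a time of $I$. Hence $\phi\in C^m([0,1])$ and
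$$\phi(1)=\sum_{j<m}\frac{\phi^{(j)}(0)}{j!}+\int_0^1\frac{(1-t)^{m-1}}{(m-1)!}\,\phi^{(m)}(t)\,\dd t.$$
We integrate against $g_w$. The sum is a polynomial in $\tau$ of degree less than $m$, so by~\eqref{eq:moments} it contributes its constant term $Z(I\cdot O^Q(kw))$. The remainder defines $-R$. Its mass is at most $Cw^m$ because $|\tau^\gamma|\leq w^m$ and $\norm{g_w}_{L^1}\leq C$.
\end{proof}

For $h\in\CC$ let
$$V_\ell[k]:=\overline h\,\sA_\ell[k]+h\,\sA_\ell^*[k]-h\,\sB_\ell[k]-\overline h\,\sB_\ell^*[k],$$
the spread version of $\overline h\,\nabla_\ell S+\mathrm{h.c.}$ The next lemma is where the gradient structure enters.

\begin{lemma}[\textbf{Gradients are anti-self-adjoint}]\mbox{}\label{lem:anti}\\
There is an operator $D=-D^*$ on $\F_k$ with $\norm D\leq C|h|w^{-Q/2}$ and the following property. In $Z(I\cdot V_\ell[k],\bU)$, if $U_\ell$ acts trivially on $\F_k$, the factor $V_\ell[k]$ may be replaced by $D+R'$. Here $D$ acts on the link $\ell$, and $R'$ is a superposition of mass at most $C|h|w^{m+1}$, independent of $(I,\bU)$, whose link operators act only on the factor $\F_k$ of $\ell$.
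\end{lemma}

\begin{proof}
Let $\ell=(x,y)$. Apply the operators $\bU$, and regard the factors attached to $x$ and $y$ as functions $u$ and $v$ of the history $\xi$ of $\ell$ in the $k$-th window. They enter $Z$ through $\int uv\,\dd\xi$. Define
$$(c_\pm u)(\xi)=\int g_w(\tau)\,u\big(\xi\cup\{(kw+\tau_i,\pm)\}_{i=1}^Q\big)\,\dd\tau.$$
Inserting $\sA_\ell[k]$ or $\sA^*_\ell[k]$ replaces $u$ by $c_+u$ or $c_-u$. Inserting $\sB_\ell[k]$ or $\sB^*_\ell[k]$ replaces $v$ by $c_+v$ or $c_-v$. We split the $\xi$-integral according to whether $|\xi|\leq m$ or not.

Let $d_\pm=\1(|\xi|\leq m)\,c_\pm$. By Cauchy-Schwarz and~\eqref{eq:mecke},
$$\norm{d_\pm}^2\leq\binom{m+Q}{Q}\norm{g_w}_{L^2}^2\leq Cw^{-Q}.$$
Since $d_\pm$ is real, $\int u\,(d_\pm v)=\int(d_\pm^*u)\,v$. The part $|\xi|\leq m$ thus equals $\int(Du)\,v$ with
$$D=\overline h\,d_++h\,d_--h\,d_+^*-\overline h\,d_-^*=-D^*.$$

For the other part, counting the subsets of cardinality $m+1$ and using~\eqref{eq:mecke} gives
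$$\int\1(|\xi|>m)F(\xi)\,\dd\xi=\int_{|\xi'|=m+1}\int\binom{|\xi|+m+1}{m+1}^{-1}F(\xi\cup\xi')\,\dd\xi\,\dd\xi'.$$
The points of $\xi'$ amount to further insertions at $x$ and $y$, and the inverse binomial coefficient is a contraction on $\F_k$. The set $\{|\xi'|=m+1\}$ has measure $(2w)^{m+1}/(m+1)!$, while $V_\ell[k]$ has mass at most $C|h|$. This part defines $R'$.
\end{proof}

\subsection{Conclusion of the lower bound}

\begin{proof}[Proof of Proposition~\ref{pro:GL}]
Choose $m\geq Q/(p-2)$. Call a set of links $\mathcal S$ \emph{sparse} if their $m$-neighborhoods are disjoint. For such a set and numbers $|h_\ell|\leq1$, let
$$V=\sum_{\ell\in\mathcal S}V_\ell,\qquad V_\ell=\overline{h_\ell}\,\nabla_\ell S+\mathrm{h.c.},\qquad E=\min\spec(K_a-V).$$
Segal's lemma~\cite[Theorem~X.57]{ReeSim} states that $\norm{e^{A+A'}}\leq\norm{e^{A/2}e^{A'}e^{A/2}}$ for Hermitian matrices $A,A'$. It implies
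\begin{equation}\label{eq:segal}
e^{-\beta E}\leq\Tr\big(e^{-wK_a}e^{wV}\big)^{\beta/w}=Z\Big(\prod_{\ell\in\mathcal S}\prod_ke^{wV_\ell}(kw)\Big).
\end{equation}

Each factor is $1+wV_\ell(kw)$ plus a superposition of insertions of mass at most $Cw^2|h_\ell|^2$, all located in the cell $(\ell,k)$. These cells are disjoint. We may therefore apply Lemma~\ref{lem:spread} to the factors one after the other, replacing $V_\ell(kw)$ by $V_\ell[k]$ plus a remainder. Once this is done for all factors, we apply Lemma~\ref{lem:anti} to each of them. The factor $(\ell,k)$ has then become
$$(1+wD_{\ell,k})+R_{\ell,k},\qquad\mathrm{mass}(R_{\ell,k})\leq Cw^2|h_\ell|^2+Cw^{m+1}|h_\ell|.$$
As $D_{\ell,k}$ is anti-self-adjoint,
$$\norm{1+wD_{\ell,k}}\leq1+\tfrac12w^2\norm{D_{\ell,k}}^2\leq1+Cw^{2-Q}|h_\ell|^2.$$
We expand the product, keeping each $1+wD_{\ell,k}$ as a single link operator, and apply Lemma~\ref{lem:chess}:
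$$e^{-\beta E}\leq\Tr e^{-\beta K_0}\prod_{\ell\in\mathcal S}\Big(1+Cw^{2-Q}|h_\ell|^2+Cw^{m+1}|h_\ell|\Big)^{\beta/w}.$$
Letting $\beta\to\infty$ we find, with some $C_1\geq2$,
\begin{equation}\label{eq:dom}
K_a-V\geq\E_0-C_1\sum_{\ell\in\mathcal S}\big(w^{1-Q}|h_\ell|^2+w^m|h_\ell|\big).
\end{equation}

Now let $\delta_\ell=\langle\nabla_\ell S\rangle$, so that $|\delta_\ell|\leq2$. Take $h_\ell=w^{Q-1}\delta_\ell/(2C_1)$ if $|\delta_\ell|\geq C_1w^m$, and $h_\ell=0$ otherwise. The links of $\T$ can be divided into at most $C$ sparse sets, hence~\eqref{eq:dom} gives
$$\langle K_a\rangle-\E_0\geq c\,w^{Q-1}\sum_\ell|\delta_\ell|^2\,\1\big(|\delta_\ell|\geq C_1w^m\big).$$
Multiply by $w$ and sum over $w=1,\frac12,\frac14,\dots$ For each $\ell$ with $\delta_\ell\neq0$, the largest admissible $w$ is at least $\frac12(|\delta_\ell|/C_1)^{1/m}$. We obtain
$$\langle K_a\rangle-\E_0\geq c\sum_\ell|\delta_\ell|^{2+Q/m},$$
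which implies~\eqref{eq:GL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
For rational $\alpha$, Propositions~\ref{pro:local} and~\ref{pro:GL} give
$$E_L(a)\geq\min\spec K_a-4L\geq\E_0-4L\geq E_L-8L.$$
At fixed $L$, both $E_L(a)$ and $E_L$ are continuous in $\alpha$.
\end{proof}

\section{From the energy bound to superconductivity}\label{sec:order}

Throughout this section $\langle\,\cdot\,\rangle=\Tr[\varrho\,\cdot\,]$ is a state on $\gh^{\otimes\T}$ with
\begin{equation}\label{eq:excess}
\langle K_a\rangle\leq\E_0+\eps L^2,\qquad\eps\geq0.
\end{equation}
For a family of operators $O=(O_x)_{x\in\T}$ we use the seminorm
$$\av O^2=L^{-2}\sum_x\langle O_x^*O_x\rangle.$$
Constants $c,C$ depend only on $Q$, and $c_p,C_p$ also on $p$.

\subsection{A priori estimates}

\begin{lemma}[\textbf{Size of the order parameter}]\mbox{}\label{lem:size}\\
If $\eps\leq1/18$ and $Q^2\kappa\leq9^{-Q}-10^{-Q}$, then $\av S\geq s_0:=10^{-Q/2}$.
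\end{lemma}

\begin{proof}
Pick $n$ with $f(n)=1$ and cover $\T$ by disjoint horizontal dimers. On each dimer take the state $(|n,n-1\rangle+|n-1,n\rangle)/\sqrt2$, with all clock variables in the eigenstate $X=1$. Each dimer contributes $-1$ to the energy and the other links contribute $0$. Hence $\E_0\leq-L^2/2$.

On the other hand $2|\langle\sA_\ell\sB_\ell\rangle|\leq\langle b_x^*b_x\rangle+\langle b_y^*b_y\rangle$, so $-\langle K_a\rangle\leq4\sum_x\langle f(n_x)^2\rangle$. By~\eqref{eq:excess}, the mean over $x$ of $\langle f(n_x)^2\rangle$ is at least $1/9$. Finally
$$S_x^*S_x=\prod_{j=0}^{Q-1}f(n_x-j)^2\geq f(n_x)^{2Q}-Q^2\kappa,$$
and we conclude by Jensen's inequality.
\end{proof}

Proposition~\ref{pro:GL} concerns expectations, which vanish in any state with a fixed particle number. The next lemma turns it into a bound on fluctuations. Set
$$\Delta_p(r):=\big(\kappa\,r^{p-4}\big)^{1/(p+2)}+\eps^{1/p}\,r.$$

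\begin{lemma}[\textbf{Fluctuations on scale $r$}]\mbox{}\label{lem:fluct}\\
Let $p>2$ and $r\geq1$. For each $x\in\T$ let
$$O_x=\sum_\ell h^x_\ell\,\nabla_\ell S=\sum_yg^x_y\,S_y,$$
where $h^x$ is supported within distance $Cr$ of $x$, $|h^x_\ell|\leq C/r$ and $|g^x_y|\leq C/r^2$. Then
$$\av O\leq C_p\,\Delta_p(r).$$
\end{lemma}

\begin{proof}
It suffices to bound $F_x=(O_x+O_x^*)/2$, since the imaginary part is obtained by changing $h$ into $-\im h$. Divide $\T$ into at most $Cr^2$ classes such that, within a class, the sets of sites touched by the supports of the $h^x$ are disjoint. Fix a class $\mathcal J$. The $F_x$, $x\in\mathcal J$, commute, and we measure them with precision $\sigma>0$. Namely, for $t\in\R^{\mathcal J}$ let
$$\Gamma_t=\prod_{x\in\mathcal J}(2\pi\sigma^2)^{-1/4}e^{-(t_x-F_x)^2/(4\sigma^2)}.$$
Let $\langle\,\cdot\,\rangle_t$ be the state proportional to $\Gamma_t\varrho\Gamma_t$, and let $\mathbb E$ denote integration against the probability measure $\langle\Gamma_t^2\rangle\,\dd t$. We have $\mathbb E\langle F_x^2\rangle_t=\langle F_x^2\rangle$ and $\mathbb E\langle(F_x-t_x)^2\rangle_t=\sigma^2$. Therefore
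\begin{equation}\label{eq:var}
\langle F_x^2\rangle\leq\sigma^2+\mathbb E\,\langle F_x\rangle_t^2.
\end{equation}

\medskip
\noindent\textbf{Energy cost of the measurement.} Let $F=\sum_{x\in\mathcal J}\gamma_xF_x$, with independent centered Gaussian variables $\gamma_x$ of variance $1/(4\sigma^2)$. Comparing matrix elements in a joint eigenbasis of the $F_x$ shows that $\int\Gamma_t\varrho\Gamma_t\,\dd t$ is the mean of $e^{\im F}\varrho\,e^{-\im F}$. If $k_\ell$ is the term of $K_a$ on the link $\ell$, then
$$\norm{e^{-\im F}k_\ell e^{\im F}-k_\ell+\im[F,k_\ell]}\leq\tfrac12\norm{[F,[F,k_\ell]]},$$
and $[F,k_\ell]$ has mean zero. The operator $F$ is a sum of single-site terms, and only the two located on $\ell$ matter. Since $S_y$ commutes with $b_y,X_y,Y_y$ and $\norm{[S_y,b_y^*]}\leq Q\kappa$, the right side has mean at most $C\kappa\sigma^{-2}r^{-4}$. Hence
$$\mathbb E\,\langle K_a\rangle_t\leq\E_0+L^2\big(\eps+C\kappa\sigma^{-2}r^{-4}\big).$$

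\medskip
\noindent\textbf{Use of the lower bound.} By H\"older's inequality,
$$|\langle F_x\rangle_t|^p\leq C_p\,r^{p-2}\sum_{\ell\in\operatorname{supp}h^x}|\langle\nabla_\ell S\rangle_t|^p.$$
Applying Proposition~\ref{pro:GL} to each state $\langle\,\cdot\,\rangle_t$ gives
$$\sum_{x\in\mathcal J}\mathbb E\,|\langle F_x\rangle_t|^p\leq C_p\,r^{p-2}L^2\big(\eps+\kappa\sigma^{-2}r^{-4}\big).$$
We sum over the classes and use~\eqref{eq:var} and Jensen's inequality:
$$\av F^2\leq\sigma^2+C_p\big(\eps r^p+\kappa\sigma^{-2}r^{p-4}\big)^{2/p}.$$
The choice $\sigma^{p+2}=\kappa r^{p-4}$ finishes the proof.
\end{proof}

We will apply this lemma to solutions of a divergence equation. Let $\dv h(y)$ be the sum of $h_\ell$ over the links starting at $y$, minus the sum over those ending at $y$.

\begin{lemma}[\textbf{Inverting the divergence}]\mbox{}\label{lem:div}\\
A function $g$ with zero sum on a square of $r\times r$ sites can be written $g=\dv h$, with $h$ supported on the links of the square and $|h|\leq2r\max|g|$.
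\end{lemma}

\begin{proof}
Let $\overline g$ be the row average of $g$. On horizontal links take the partial sums of $g-\overline g$ along rows. On vertical links take the partial sums of $\overline g$ along columns.
\end{proof}

\subsection{Long-range order}

\begin{proof}[Proof of Theorem~\ref{thm:odlro}]
By Proposition~\ref{pro:local}, the state $\mathcal V\Psi$ satisfies~\eqref{eq:excess} with $a=0$ and with $\eps'=\eps+8/L$ in place of $\eps$. The left side of~\eqref{eq:odlro} is at least $-1$, so for $C$ large we may assume $\eps'\leq1/18$ and $|z|\leq L/4$.

Let $S_x^{(r)}$ be the average of $S_y$ over the square $x+\{0,\dots,r-1\}^2$. Let $R$ be the least power of $2$ with $R\geq|z|$. For $a=0$,
$$\sum_\ell h_\ell\nabla_\ell S=\sum_y\dv h(y)\,S_y.$$
By Lemma~\ref{lem:div}, we may thus apply Lemma~\ref{lem:fluct} to $S^{(r)}_x-S^{(2r)}_x$ on scale $r$, and to $S^{(R)}_x-S^{(R)}_{x+z}$ on scale $R$. We take $p=3$ and sum over dyadic scales, starting from $S^{(1)}=S$:
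$$\av{S-S_{\cdot+z}}\leq C\sum_{r=1,2,4,\dots,R}\Big((\kappa/r)^{1/5}+\eps'^{\,1/3}r\Big)\leq C\big(\kappa^{1/5}+\eps'^{\,1/3}|z|\big).$$
With Lemma~\ref{lem:size} this yields
$$\frac1{L^2}\sum_{x\in\T}\mathrm{Re}\,\langle S_{x+z}^*S_x\rangle=\av S^2-\frac12\av{S-S_{\cdot+z}}^2\geq s_0^2-C\kappa^{2/5}-C\eps'^{\,2/3}|z|^2.$$
At most $2|z|L$ pairs $(x,x+z)$ wrap around the torus, and each contributes at most $1$ in absolute value. For the others we use~\eqref{eq:iso}. For $\kappa$ small this proves~\eqref{eq:odlro} with $c=s_0^2/2$.
\end{proof}

\subsection{Meissner effect}

\begin{proof}[Proof of Theorem~\ref{thm:meissner}]
We may assume $\eta\leq1/2$ and set $p=2+2\eta\in(2,3]$. We also take $B_0\leq1/100$.

\medskip
\noindent\textbf{Reduction to the torus.} By a gauge transformation, $a_\ell=0$ on the horizontal links of $\Lambda$ and $a_\ell=By_1$ on the vertical link starting at $y=(y_1,y_2)$. Rounding $B$ towards zero to a multiple of $2\pi/L^2$ changes $H_{L,a}$ by at most $4\pi L$ in norm, and $|B|^{p/2}L^2$ by at most $C$. In view of Theorem~\ref{thm:flux}, we may therefore assume that $B$ is a nonzero multiple of $2\pi/L^2$.

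Extend $a$ to $\T$ by $a_\ell=By_1$ on the new vertical links and $a_\ell=-BLy_2$ on the new horizontal ones. Every plaquette of $\T$ then has flux $B$ modulo $2\pi$. By Proposition~\ref{pro:local}, it suffices to show that~\eqref{eq:excess} forces
\begin{equation}\label{eq:goal}
\eps\geq c_p|B|^{p/2}.
\end{equation}
We may assume $\eps\leq1/18$. Let $R$ be the largest power of $2$ with $\lambda:=|B|R^2\leq B_0$. Then $\lambda>B_0/4$ and $2R+1\leq L$.

\medskip
\noindent\textbf{Averaging up to scale $R$.} Fix $x$. On the square $x+\{0,\dots,2R\}^2$ choose $\chi$ with $\chi_x=0$ and, for $\ell=(y,y')$,
$$a_\ell\equiv\widetilde a_\ell+\chi_y-\chi_{y'}\pmod{2\pi}.$$
Here $\widetilde a_\ell=0$ on horizontal links and $\widetilde a_\ell=B(y_1-x_1)$ on vertical ones, in the coordinates of the square. Write $\St_x(g)=\sum_yg(y)e^{\im Q\chi_y}S_y$. Then
\begin{equation}\label{eq:cov}
\sum_{\ell=(y,y')}h_\ell\,e^{\im Q\chi_{y'}}\nabla_\ell S=\St_x(\dv h)+\St_x(k_h),\qquad k_h(y)=h_{(y,y+\be_2)}\big(e^{\im QB(y_1-x_1)}-1\big).
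\end{equation}
Suppose that $r\leq R$, that $h$ is supported in $x+\{0,\dots,2r\}^2$, and that $|h|\leq C/r$ and $|\dv h|\leq C/r^2$. Then $|k_h|\leq C|B|\leq C/r^2$, so Lemma~\ref{lem:fluct} applies to~\eqref{eq:cov}. Using it with both exponents $3$ and $p$, we bound the seminorm of~\eqref{eq:cov} by
$$\Delta(r):=\min\big(C\Delta_3(r),\,C_p\Delta_p(r)\big).$$
As $\lVert\St_x(k_h)\rVert\leq C|B|r^2$, we get
\begin{equation}\label{eq:step}
\av{\St(\dv h)}\leq\Delta(r)+C|B|r^2.
\end{equation}

Let $u$ be a function on $x+\{0,\dots,R\}^2$ with $\sum u=1$ and $|u|\leq C/R^2$. We pass from the point mass at $x$ to $u$ through the uniform probabilities on the squares $x+\{0,\dots,r-1\}^2$, with $r\leq R$ dyadic. Lemma~\ref{lem:div} and~\eqref{eq:step} apply to each step, whence
\begin{equation}\label{eq:up}
\av{S-\St(u)}\leq C\sum_{r\leq R}\Delta(r)+C\lambda.
\end{equation}
Here and below the sums run over powers of $2$.

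\medskip
\noindent\textbf{The field destroys the average.} For the plaquette $P$ with lower left corner $x+(j_1,j_2)$, $0\leq j_1,j_2<R$, set
$$\phi(P)=\sin\frac{\pi(j_1+1)}{R+1}\,\sin\frac{\pi(j_2+1)}{R+1}.$$
Let $h=\sum_P\phi(P)\,\partial P$, with $\partial P$ the counterclockwise boundary. Then $\dv h=0$, $|h|\leq\pi/R$, and
$$\sum_\ell h_\ell\,\widetilde a_\ell=B\Phi,\qquad\Phi:=\sum_P\phi(P)\geq cR^2.$$
Thus $u(y)=\Phi^{-1}(y_1-x_1)\,h_{(y,y+\be_2)}$ is admissible in~\eqref{eq:up}. Expanding the exponential in~\eqref{eq:cov},
$$\sum_y\big|k_h(y)-\im QB\Phi\,u(y)\big|\leq CB^2R^3\leq C\lambda^2.$$
Since $\dv h=0$, we also have $\lVert\St(k_h)\rVert_{\rm av}\leq\Delta(R)$. Dividing by $Q|B|\Phi\geq c\lambda$ gives
$$\av{\St(u)}\leq C\lambda^{-1}\Delta(R)+C\lambda.$$

\medskip
\noindent\textbf{Conclusion.} Together with~\eqref{eq:up} and Lemma~\ref{lem:size}, this shows that
$$s_0\leq C_2\lambda+C_2\lambda^{-1}\sum_{r\leq R}\Delta(r)$$
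with $C_2$ depending only on $Q$. We fix $B_0\leq s_0/(2C_2)$. Since $\lambda>B_0/4$, we get $\sum_{r\leq R}\Delta(r)\geq4c_0$ for some $c_0>0$ depending only on $Q$.

Given $r_0\geq1$, we use $\Delta_3$ for $r\leq r_0$ and $\Delta_p$ for $r>r_0$. As $\kappa\leq1$ and $(4-p)/(p+2)\geq1/5$,
$$4c_0\leq C\kappa^{1/5}+C\eps^{1/3}r_0+C_p\,r_0^{-1/5}+C_p\,\eps^{1/p}R.$$
Choose $\kappa_0$, independently of $p$, so that the first term is at most $c_0$. Then choose $r_0$ so that the third term is at most $c_0$. One of the two remaining terms is at least $c_0$. In either case $\eps\geq c_pR^{-p}$, which implies~\eqref{eq:goal}.
\end{proof}

\appendix

\section{Computations for the hopping operators}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
We temporarily allow all occupation numbers $n\in\Z^\Lambda$. For a link $\ell=(x,y)$ of $\Lambda$ let $\partial\ell=\delta_y-\delta_x$, and define unitaries on $\ell^2(\Z^\Lambda)$ by
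$$\tau_\ell|n\rangle=|n+\partial\ell\rangle,\qquad t_\ell=\tau_\ell\,e^{\im\alpha\sum_z\nu_z\theta_z(\ell)}.$$
Let $u_\ell=X_xX_y$ if $\ell$ is horizontal and $u_\ell=Y_xY_y$ if it is vertical.

\medskip
\noindent\textbf{Commutation relations.} For $\ell=(x,y)$ and $\ell'=(x',y')$ we have $t_\ell t_{\ell'}=e^{\im\alpha\omega}t_{\ell'}t_\ell$, with
$$\omega=\theta_{y'}(\ell)-\theta_{x'}(\ell)-\theta_y(\ell')+\theta_x(\ell').$$
This is the angle subtended at the origin by the boundary of $\{r-r':r\in\ell,\ r'\in\ell'\}$, sides through the origin contributing zero. For parallel links the set is a segment and $\omega=0$. For $\ell$ horizontal and $\ell'$ vertical it is a unit square, traversed counterclockwise. Then $\omega=\pi/2$ if the links share a site, and $\omega=0$ otherwise. Hence the $t_\ell$ and the $u_\ell$ obey the same commutation relations.

\medskip
\noindent\textbf{Plaquettes.} Let $\nu(P)\in\Z$ be the sum of the $\nu_x$ over the corners of $P$. Moving one particle once around $P$ gives
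\begin{equation}\label{eq:loop}
t_{\rm left}^{-1}\,t_{\rm top}^{-1}\,t_{\rm right}\,t_{\rm bottom}=\zeta^{\nu(P)-1},
\end{equation}
because each other particle at a corner contributes the angle $\pi/2$. The same word in the $u_\ell$ is
$$W_P=(Y^{-1}X)_1\,(YX)_2\,(X^{-1}Y)_3\,(Y^{-1}X^{-1})_4.$$
Since $YX^{-1}=\zeta X^{-1}Y$, we have $G_P=\zeta^{1-\nu(P)}W_P$. The $Q$-th power of each of the four factors of $W_P$ is $(-1)^{Q-1}$, so $W_P^Q=G_P^Q=1$.

By the previous step and~\eqref{eq:loop}, the $W_P$ commute with each other, and $G_P$ commutes with every $\tau_\ell u_\ell$. These relations are local and remain true on $\T$, since $L\geq4$. The terms of $K_a$ are the $(\tau_\ell u_\ell)^{\pm1}$ times functions of $n$, so they commute with the $G_P$.

\medskip
\noindent\textbf{Construction of $\cU$.} Let $\cK_n\subset(\CC^Q)^{\otimes\Lambda}$ be the subspace where $W_P=\zeta^{\nu(P)-1}$ for all plaquettes of $\Lambda$. Then $u_\ell\cK_n=\cK_{n+\partial\ell}$. Applying $X$ at the upper right corner of $P$ multiplies the eigenvalue of $W_P$ by $\zeta^{-1}$, and otherwise affects only plaquettes that come later in lexicographic order. All choices of $Q$-th roots of unity thus occur as joint eigenvalues, with the same multiplicity $d\geq1$. In particular $\dim\cK_n=d$.

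Consider a word $\mathsf w$ in the links of $\Lambda$ and their inverses, and let $t(\mathsf w)$, $u(\mathsf w)$ be the corresponding products. Suppose that $t(\mathsf w)$ does not change $n$. The signed sum of the letters of $\mathsf w$ is then a cycle, hence an integer combination of plaquette boundaries. By the commutation relations, $t(\mathsf w)$ is a phase times a product of powers of the loops~\eqref{eq:loop}, and $u(\mathsf w)$ is the same phase times the same product of the $W_P$. Therefore $u(\mathsf w)$ acts on $\cK_n$ as the scalar by which $t(\mathsf w)$ multiplies $|n\rangle$.

For each particle number fix a configuration $n^0$ and identify $\cK_{n^0}$ with $\CC^d$. Given $n$ with that particle number, choose $\mathsf w$ with $t(\mathsf w)|n^0\rangle=e^{\im\varphi}|n\rangle$ and set
$$\cU\big(|n\rangle\otimes v\big)=e^{-\im\varphi}\,|n\rangle\otimes u(\mathsf w)v.$$
By the above this does not depend on $\mathsf w$. The map $\cU$ is unitary onto $\bigoplus_n|n\rangle\otimes\cK_n$, commutes with functions of $n$, and satisfies
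$$\cU\,(t_\ell\otimes1)=\tau_\ell u_\ell\,\cU.$$
Multiplying on the right by $e^{\im a_\ell}f(n_x)f(n_y+1)$ shows that $\cU$ transforms $H_{L,a}\otimes1$ into $K_a^\Lambda$. Likewise, $\cT_{x,y}$ is the product of the $t_\ell^{\pm Q}$ along $\gamma$ times a function of $n$, and $S_y^*S_x$ is the product of the $\tau_\ell^{\pm Q}$ times the same function. Since $u_\ell^Q=1$, these operators correspond under $\cU$. Restricting to $0\leq n_x\leq M$ completes the proof.
\end{proof}

\end{document}
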